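# Projective and POVM coarse-grainings in quantum correlation entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum correlation entropy is defined by minimizing observational entropy over local projective coarse-grainings. We determine how much can change when local POVMs are allowed. For $m$ parties, projective coarse-grainings always retain a fraction $(64/9\pi^2)^m$ of the information available to POVMs, up to a correction doubly logarithmic in the dimension. This fraction is optimal, and we find the optimal fraction for each ancilla size. The correlation entropies themselves admit no dimension-free comparison: the POVM version can be arbitrarily small while the projective version is extensive. On $N$ copies of a state with no maximally mixed marginal, the two differ by only $O(\log N)$.

## I. Introduction

Observational entropy measures the uncertainty about a state that remains under a given coarse-graining [1,2]. Its minimum over local projective coarse-grainings exceeds the von Neumann entropy by the quantum correlation entropy [3]. This excess equals the zero-way quantum deficit and the relative entropy of quantumness [4,5]. Schindler [1] asked whether admitting local POVMs changes this quantity and, if so, what the new quantity measures.

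Rossetti, Mancini, Winter and Schindler [6] showed that the two versions vanish on the same states but differ on a classical-quantum trine state. In the related problem of accessible information, POVMs are known to help in general [7], though not for binary ensembles [8]. Jozsa *et al.* [9] considered projective accessible information on many copies in order to isolate the role of the ancilla.

The strongest general comparison we know of is due to Kotowski and Oszmaniec [10]. They simulate any POVM by random projective measurements at visibility $0.02$. With an $\ell$-dimensional ancilla, they simulate it exactly with success probability $1-O(\ell^{-1/2})$. These results imply entropic comparisons with the same factors for each party.

Here we determine the size of the POVM advantage in three senses.

- **Extracted information.** The optimal factor per party is $64/9\pi^2\approx0.72$. With an $\ell$-dimensional ancilla it is an explicit constant $\kappa_\ell\ge 1-1/\ell$ (Theorem 1).
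- **Correlation entropy.** The projective version can be proportional to the number of qubits while the POVM version is arbitrarily small. One pure ancilla qubit then removes almost all of it (Theorem 2).
- **Many copies.** The difference per copy vanishes if no marginal is maximally mixed (Theorem 3). Together with Theorem 2, this makes the relative entropy of quantumness extensively non-additive.

## II. Basic formalism

All systems are finite dimensional and logarithms are natural. We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert–Schmidt and trace norms. Positive constants $c,C$ may change from line to line.

For a POVM $M=\{M_i\}$ in dimension $D$, the **observational entropy** and **extracted information** are

$$
S_M(\rho)=-\sum_i p_i\log\frac{p_i}{V_i},\qquad J_M(\rho)=\log D-S_M(\rho),
$$

where $p_i=\operatorname{tr}M_i\rho$ and $V_i=\operatorname{tr}M_i$. Thus $J_M$ is the relative entropy of $(p_i)$ with respect to $(V_i/D)$. By data processing, we may take all coarse-grainings to have rank one when minimizing $S_M$.

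Now let there be $m$ parties, of dimensions $d_1,\dots,d_m$, with $D=\prod_k d_k$. Write $S_{\rm POVM}(\rho)$ for the infimum of $S_M(\rho)$ over products of local POVMs. Write $S_\ell(\rho)$ for the infimum over local projective coarse-grainings after each party appends an $\ell$-dimensional **pure ancilla**. Compressing such a coarse-graining to the original space preserves probabilities and does not increase volumes, so $S_{\rm POVM}\le S_\ell\le S_1$. For either kind of subscript, put

$$
J_\bullet=\log D-S_\bullet,\qquad \Delta_\bullet=S_\bullet-S^{\rm VN},
$$

where $D$ excludes the ancillas. The **quantum correlation entropy** is $\Delta_1$, and $\Delta_{\rm POVM}$ is the generalization proposed in [1].

A basis of $\mathbb C^d\otimes\mathbb C^\ell$, with $n=\ell d$ elements, compresses to the columns $e_y$ of a $d\times n$ **coisometry** $E$, meaning $EE^\dagger=1$. Every coisometry arises in this way. On $\sigma\otimes|0\rangle\langle0|$ the outcome probabilities are $p_y=e_y^\dagger\sigma e_y$, and the observational entropy is the Shannon entropy $H(p)$.

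Let $\mu_\ell$ be the **Marchenko–Pastur law** with ratio $\lambda=1/\ell$ [11]. It is the limiting spectral distribution of $GG^\dagger$ when $G$ is a $d\times\ell d$ Gaussian matrix with entries of variance $1/(\ell d)$. It has mean $1$ and variance $\lambda$. For $z>0$, the function $g_0(z)=\int(x+z)^{-1}d\mu_\ell(x)$ satisfies

$$
zg_0+\frac{g_0}{1+\lambda g_0}=1. \tag{1}
$$

Define

$$
\kappa_\ell=\Big(\int\sqrt x\,d\mu_\ell(x)\Big)^2 .
$$

Then $\kappa_1=(8/3\pi)^2$. Integrating $\sqrt x\ge(3x-x^2)/2$ gives $1-1/\ell\le\kappa_\ell\le1$.

## III. Information retained by projective coarse-grainings

**Theorem 1.** *There is a universal constant $C$ such that, for every state and every $\ell\ge1$,*

$$
J_\ell(\rho)\ \ge\ \kappa_\ell^{\,m}J_{\rm POVM}(\rho)-m\log\ell-C\sum_{k=1}^m\log\log(3d_k). \tag{2}
$$

*The coefficient is optimal for every fixed $m\ge2$ and $\ell$. More precisely, for each $\varepsilon>0$ there are $c>0$ and separable states of every sufficiently large local dimension $d$ with*

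$$
J_{\rm POVM}\ge c\log d,\qquad J_\ell\le(\kappa_\ell^{\,m}+\varepsilon)J_{\rm POVM}.
$$

We prove (2) here and optimality in Sec. IV. The main step concerns a single system.

**Lemma 1.** *For any POVM $M$ on $\mathbb C^d$ and $n=\ell d$, there is a random $d\times n$ coisometry such that, for every state $\sigma$,*

$$
\mathbb E\,[\log n-H(p)]\ \ge\ \kappa_\ell J_M(\sigma)-C\log\log(3d).
$$

The construction orthonormalizes random superpositions of $K$ vectors of the POVM. Superposing costs only $\log K$ in entropy, and it gives every POVM the spectral behavior of a Gaussian matrix. Rounding a Gaussian matrix to its polar part, and the resulting constant $(8/3\pi)^2$, come from work of Bandeira, Kennedy and Singer on the little Grothendieck problem [12]. Random sampling of POVM elements is familiar from measurement compression [13]. Step 2 below adapts the standard resolvent method [11].

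*Proof.* Refine $M$ so that $M_i=w_i\phi_i\phi_i^\dagger$ with unit vectors $\phi_i$. Let $\phi$ equal $\phi_i$ with probability $w_i/d$, and put $t=d\,\phi^\dagger\sigma\phi$. Then

$$
\mathbb E\,\phi\phi^\dagger=1/d,\qquad 0\le t\le d,\qquad \mathbb E\,t=1,\qquad J_M(\sigma)=\mathbb E\,t\log t .
$$

Fix an integer $K\le d$ and $0<\eta<1$. From now on, $\phi_1,\dots,\phi_K$ denote independent copies of $\phi$, and $\xi_1,\dots,\xi_K$ are independent uniform signs. Set

$$
s=\sqrt{\lambda/K}\,\sum_{j=1}^K\xi_j\phi_j,\qquad\text{so that}\qquad \mathbb E\,ss^\dagger=1/n .
$$

Use the seminorm $|v|_\sigma^2=n\,v^\dagger\sigma v$, for which $\mathbb E|s|_\sigma^2=1$. The notation $O_\eta(x)$ means a bound $C\eta^{-C}x$ with $C$ universal.

*Step 1: a weighted variance bound.* For a Hermitian $A$ with $\|A\|\le1$, a vector $v$ and a real number $a$, we claim that

$$
n\,\mathbb E\big[|v^\dagger s|^2(s^\dagger As-a)^2\big]\le C\|v\|^2\Big[\frac1K+\Big(\frac{\operatorname{tr}A}{n}-a\Big)^2\Big]. \tag{3}
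$$

Condition on the $\phi_j$. A real polynomial $f$ of degree at most two in independent signs obeys Bonami's inequality $\mathbb Ef^4\le81(\mathbb Ef^2)^2$ [14]. By this and Cauchy–Schwarz, the sign average of the product in (3) is at most $C$ times the product of

$$
\mathbb E_\xi|v^\dagger s|^2=\frac\lambda K\sum_j|v^\dagger\phi_j|^2
$$

and

$$
\mathbb E_\xi(s^\dagger As-a)^2\le\Big(\frac\lambda K\sum_j\phi_j^\dagger A\phi_j-a\Big)^2+\frac{2}{K^2}\sum_{j\ne j'}|\phi_j^\dagger A\phi_{j'}|^2 .
$$

By symmetry, it suffices to bound the second factor conditionally on $\phi_1$. The terms $\phi_j^\dagger A\phi_j$ are independent, lie in $[-1,1]$, and have mean $\operatorname{tr}A/d$ for $j\neq1$. Each off-diagonal term has conditional mean at most $1/d\le1/K$. The second factor therefore has conditional mean at most $C$ times the bracket in (3). Since $n\lambda\,\mathbb E|v^\dagger\phi_1|^2=\|v\|^2$, the claim follows.

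*Step 2: the resolvent.* Let $G$ have $n$ independent columns $s_y$ distributed as $s$, and identify $s$ with one of them. For $\eta^2\le z\le\eta^{-2}$, define

$$
R=(GG^\dagger+z)^{-1},\qquad R'=(GG^\dagger-ss^\dagger+z)^{-1}.
$$

Then $R'$ is independent of $s$, and $Rs=\beta R's$ with $\beta=(1+s^\dagger R's)^{-1}$. Put $g=\mathbb E\operatorname{tr}R'/d$ and $b=(1+\lambda g)^{-1}$.

Replacing one column changes $\operatorname{tr}R'$ by at most $1/z$. The Efron–Stein inequality [15] gives $\operatorname{Var}(\operatorname{tr}R'/n)\le1/(nz^2)$. Also $|\beta-b|\le|s^\dagger R's-\lambda g|$. Applying (3) conditionally on $R'$, with $A=zR'$, yields

$$
n\,\mathbb E\big[(\beta-b)^2|v^\dagger R's|^2\big]\le O_\eta(K^{-1})\|v\|^2. \tag{4}
$$

By symmetry among the columns,

$$
1-z\,\mathbb ER=n\,\mathbb E[\beta R'ss^\dagger]=b\,\mathbb ER'+n\,\mathbb E[(\beta-b)R'ss^\dagger].
$$

The last term has operator norm $O_\eta(K^{-1/2})$, by (4) and Cauchy–Schwarz. Moreover,

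$$
0\le\mathbb E(R'-R)=\mathbb E[\beta R'ss^\dagger R']\le 1/(nz^2).
$$

Hence, in operator norm,

$$
(z+b)\,\mathbb ER'=1+O_\eta(K^{-1/2}). \tag{5}
$$

Taking the normalized trace shows that $g$ satisfies (1) up to $O_\eta(K^{-1/2})$. The left side of (1) has derivative at least $z$ on the positive axis, so $g=g_0+O_\eta(K^{-1/2})$. By (5), $\mathbb ER'$ is close to a scalar, which must be $g_0$ to the same accuracy. It follows that $b\,\mathbb ER'=1-zg_0+O_\eta(K^{-1/2})$.

Now write $Rs=bR's+(\beta-b)R's$ and apply (4) to the eigenvectors of $\sigma$. This gives

$$
\mathbb E[Rs\mid s]=(1-zg_0)s+r_z,\qquad \mathbb E|r_z|_\sigma^2=O_\eta(K^{-1}). \tag{6}
$$

*Step 3: rounding.* The matrix

$$
T=\frac2\pi\int_\eta^{1/\eta}(GG^\dagger+\tau^2)^{-1}G\,d\tau
$$

is a contraction, because $\frac2\pi\int_0^\infty\sqrt x\,(x+\tau^2)^{-1}d\tau\le1$. Writing each singular value as $(e^{i\theta}+e^{-i\theta})/2$ expresses $T$ as the average of two coisometries. Let $E$ be one of the two, chosen uniformly. Its distribution does not depend on $\sigma$.

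Integrating (6), we find for each column that

$$
\mathbb E[e_y\mid s_y]=\alpha s_y+r,\qquad \delta^2:=\mathbb E|r|_\sigma^2=O_\eta(K^{-1}),
$$

where

$$
\alpha=\frac2\pi\int_\eta^{1/\eta}\!\!\int\frac{x}{x+\tau^2}\,d\mu_\ell(x)\,d\tau .
$$

The integral over all $\tau>0$ equals $\sqrt{\kappa_\ell}$, and each omitted tail is at most $2\eta/\pi$. Thus $0\le\sqrt{\kappa_\ell}-\alpha\le4\eta/\pi$.

*Step 4: entropy.* With $u_y=|e_y|_\sigma^2=np_y$, we have $\log n-H(p)=\frac1n\sum_yu_y\log u_y$. Fix $y$. Let $t_1,\dots,t_K$ be the values of $t$ for the vectors making up $s_y$, let $\bar t$ be their average, and put $\gamma=\log(1+\bar t)$. Then $0\le\gamma\le\log(1+d)$ and $\mathbb Ee^\gamma=2$.

Use $u\log u\ge\gamma u-e^{\gamma-1}$, followed by Jensen's inequality conditional on the vectors and signs in $s_y$:

$$
\begin{aligned}
\mathbb E\,u_y\log u_y&\ge\mathbb E\big[\gamma\,|\alpha s_y+r|_\sigma^2\big]-1\\
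&\ge\alpha^2\,\mathbb E\big[\gamma\,|s_y|_\sigma^2\big]-2\delta\log(1+d)-1 .
\end{aligned}
$$

The sign average of $|s_y|_\sigma^2$ is $\bar t$, and $\gamma\ge\log(t_j/K)$ for every $j$. Therefore $\mathbb E[\gamma|s_y|_\sigma^2]\ge J_M(\sigma)-\log K$.

Choose $\eta=1/\log d$, and choose $K$ to be a fixed power of $\log d$, rounded up, large enough that $\delta\le1/\log d$. Then $K\le d$ for all large $d$, and the lemma follows because $J_M\le\log d$. The remaining bounded values of $d$ are covered by increasing $C$. ∎

*Proof of (2).* Start with any product of local POVMs and replace its factors one at a time. Suppose the factor being replaced is $M$. Let the other parties have joint outcome $x$, with probability $p_x$ and normalized volume $w_x$, leaving the conditional state $\sigma_x$. For parties already treated, volumes are computed on the enlarged space.

The total relative entropy is

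$$
\sum_xp_x\log\frac{p_x}{w_x}+\sum_xp_xJ_M(\sigma_x).
$$

The first term is nonnegative and is unaffected by the replacement. By Lemma 1, some realization of $E$ retains a fraction $\kappa_\ell$ of the second term, up to $C\log\log(3d_k)$. After $m$ replacements, the relative entropy equals $\log(\ell^mD)$ minus the entropy of a local projective coarse-graining. This proves (2). ∎

## IV. Optimality of the constant

Fix $m\ge2$, $\ell$, and an integer $L\ge\ell$. In this section $N=Ld$, $n=\ell d$, and $d\to\infty$. Let $G$ be a $d\times N$ complex Gaussian matrix with entries of variance $1/d$ and columns $g_i$, indexed by $i\in\mathbb Z_N$. With probability tending to one [11,15],

$$
\max_i\big|\|g_i\|-1\big|=o(1),\qquad \|G\|=1+\sqrt L+o(1). \tag{7}
$$

**Lemma 2.** *With probability tending to one, every $d\times n$ coisometry and every set $\Omega$ of at most $d^2/\log^2d$ pairs $(i,y)$ satisfy*

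$$
\frac1N\sum_{(i,y)\in\Omega}|e_y^\dagger g_i|^2\le\frac{\kappa_\ell}{L}+o(1).
$$

*Proof.* The square root of the sum is the maximum of $|\operatorname{tr}E^\dagger GA|$ over $N\times n$ matrices $A$ supported on $\Omega$ with $\|A\|_2=1$. It is therefore at most $\max_A\|GA\|_1$.

Fix $A$, and let $\Sigma$ be its diagonal matrix of singular values. By unitary invariance,

$$
\mathbb E\|GA\|_1=\mathbb E\operatorname{tr}(G_0\Sigma^2G_0^\dagger)^{1/2},
$$

where $G_0$ consists of $n$ columns of $G$. This expression is concave and permutation symmetric in $\Sigma^2$, so it is largest at $\Sigma^2=1/n$; compare [12]. Its value there is $\sqrt d\,(\sqrt{\kappa_\ell}+o(1))$.

The function $G\mapsto\|GA\|_1$ is $1$-Lipschitz in Hilbert–Schmidt norm. By Gaussian concentration [15], it exceeds its mean by $\theta\sqrt d$ with probability at most $e^{-\theta^2d^2}$. For fixed $\theta\in(0,1)$, the $\theta$-nets of the unit spheres of all admissible supports have $\exp(O(d^2/\log d))$ points in total. On each support, the maximum of the seminorm $\|GA\|_1$ is at most $(1-\theta)^{-1}$ times its maximum on the net. A union bound, followed by letting $\theta\to0$ slowly, completes the proof. ∎

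*Proof of optimality in Theorem 1.* Fix $G$ satisfying (7) and Lemma 2, and put $\hat g_i=g_i/\|g_i\|$.

Choose a probability distribution $\nu$ on $\mathbb Z_N$, supported on at most $\lceil\log^2N\rceil$ points, whose nontrivial Fourier coefficients are uniformly $o(1)$. The empirical distribution of that many random points works, by Hoeffding's inequality and a union bound, as in [16]. Define

$$
\rho=N^{1-m}\sum_{i_1,\dots,i_m}\nu(i_1+\dots+i_m)\bigotimes_{k=1}^m\hat g_{i_k}\hat g_{i_k}^\dagger .
$$

*POVMs.* Each party uses the effects $g_ig_i^\dagger/\|G\|^2$, together with one failure outcome. Consider the event that no party fails and the outcomes sum to a point of $\operatorname{supp}\nu$.

Each party obtains its own index with probability $(1+\sqrt L)^{-2}+o(1)$. So the event has probability at least $(1+\sqrt L)^{-2m}-o(1)$. In the maximally mixed state, its probability is $O(\log^2d/d)$. Data processing gives

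$$
J_{\rm POVM}\ge\big[(1+\sqrt L)^{-2m}-o(1)\big]\log d. \tag{8}
$$

*Projective coarse-grainings.* Given the coisometry of party $k$, define the probability distribution

$$
\pi_k(i,y)=|e_y^\dagger\hat g_i|^2/N .
$$

It satisfies $\sum_y\pi_k(i,y)=1/N$, and (7) gives $\sum_i\pi_k(i,y)\le5/d$. The joint outcome distribution is

$$
p(\vec y)=N\sum_{\vec i}\nu(i_1+\dots+i_m)\prod_k\pi_k(i_k,y_k).
$$

Call $(i,y)$ *heavy* for party $k$ if $\pi_k(i,y)>\log^2d/d^2$. There are at most $d^2/\log^2d$ such pairs. By Lemma 2, the function

$$
f_k(i)=N\sum_{y:\,(i,y)\text{ heavy}}\pi_k(i,y)\in[0,1]
$$

has average at most $\kappa_\ell/L+o(1)$.

Split $p=p_h+p_l$, where $p_h$ contains the terms in which all $m$ pairs are heavy. Fourier expansion on $\mathbb Z_N$ gives

$$
\sum_{\vec y}p_h(\vec y)=\sum_\chi\hat\nu(\chi)\prod_k\mathbb E_i[f_k(i)\chi(i)]\le(\kappa_\ell/L)^m+o(1).
$$

The nontrivial characters contribute $o(1)$, by Cauchy–Schwarz and Parseval applied to two of the factors.

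Bounding one factor $\pi_k$ by its maximum and summing over the other indices gives

$$
p(\vec y)\le O(d)\,d^{-m},\qquad p_l(\vec y)\le O(\log^2d)\,d^{-m}.
$$

On outcomes with $d^mp>\log^3d$, we have $p_l=o(p)$ uniformly. These outcomes therefore have total probability at most $(\kappa_\ell/L)^m+o(1)$. The other outcomes contribute at most $3\log\log d$ to $\sum p\log(d^mp)$. Hence

$$
J_\ell\le\big[(\kappa_\ell/L)^m+o(1)\big]\log d. \tag{9}
$$

The ratio of (9) to (8) tends to $\kappa_\ell^{\,m}(1+L^{-1/2})^{2m}$. Taking $L$ large completes the proof. ∎

## V. Separation of the correlation entropies

Theorem 1 compares distances from the maximum entropy $\log D$. Correlation entropy is the distance from the minimum $S^{\rm VN}$, and it behaves differently.

**Theorem 2.** *For every $\varepsilon>0$ there are $c>0$ and bipartite classical-quantum states, of arbitrarily large total dimension $D$, such that*

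$$
\Delta_{\rm POVM}\le\Delta_2\le\varepsilon,\qquad \Delta_1\ge c\log D .
$$

Thus, although the two measures have the same zero set [6], no finite function of $\Delta_{\rm POVM}$ alone bounds $\Delta_1$.

The example uses information locking [17] with random bases [18]. Two messages are each encoded in one of two bases, and both keys are stored in a single qutrit. Reading both keys requires four outcomes.

**The state.** Choose a unit vector $u=(u_0,u_1)$ with positive entries and binary entropy $h(u_0^2)\le\varepsilon$. For $s,t\in\{0,1\}$, define the four **keys**

$$
\psi_s=|s\rangle\otimes u,\qquad \chi_t=u\otimes|t\rangle .
$$

They span a three-dimensional subspace $\mathcal K\subset\mathbb C^2\otimes\mathbb C^2$, and

$$
\sum_su_s\psi_s=\sum_tu_t\chi_t=u\otimes u. \tag{10}
$$

The sum of their four projectors has eigenvalues $2,1,1$ on $\mathcal K$.

Let $r$ be large, and put $q=r^2$ and $n=qr$. System $B$ is $\mathcal K\otimes\mathbb C^q\otimes\mathbb C^r$. Take Haar-random unitaries $U$ on $\mathbb C^q$ and $W$ on $\mathbb C^r$, and set $U_0=1$, $U_1=U$, $W_0=1$, $W_1=W$.

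Choose a key uniformly, and then a uniform message $x$ in $\{1,\dots,q\}$ or $\{1,\dots,r\}$ respectively. Prepare $B$ in the corresponding state

$$
\psi_s\psi_s^\dagger\otimes U_s|x\rangle\langle x|U_s^\dagger\otimes\frac1r
\qquad\text{or}\qquad
\chi_t\chi_t^\dagger\otimes\frac1q\otimes W_t|x\rangle\langle x|W_t^\dagger .
$$

System $A$ records the key and message classically. Then $\log D=5\log r+O(1)$.

The lower bound needs a property of random unitaries. Below, $U_s$ also denotes $U_s\otimes1$, and $\mathcal T X=(1/q)\otimes\operatorname{tr}_1X$, where $\operatorname{tr}_1$ traces out the first factor.

**Lemma 3.** *Let $U$ be Haar distributed on $\mathbb C^q$, and let $1\le q'\le q$. With probability tending to one as $q\to\infty$, the following holds. For any four matrices $X_{ss'}$ on $\mathbb C^q\otimes\mathbb C^{q'}$, with entries of modulus at most one and $k$ nonzero entries in total, each of*

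$$
\|X_{01}\|_1,\qquad\|X_{10}\|_1,\qquad\|X_{00}+\mathcal TX_{11}\|_1,\qquad\|X_{11}+\mathcal TX_{00}\|_1
$$

*is at most*

$$
\Big\|\sum_{s,s'}U_sX_{ss'}U_{s'}^\dagger\Big\|_1+Ck\sqrt{q'\log q/q}.
$$

*Proof.* Fix the matrices, and let $\Psi(U)$ be the trace norm in the last display. Each of the four listed norms is at most $\mathbb E\Psi$, by convexity. For the first two, replace $U$ by $e^{i\varphi}U$ and extract a Fourier coefficient in $\varphi$. For the third, average the operator over $U$. For the fourth, conjugate by $U^\dagger$ before averaging.

The function $\Psi$ is $4\sqrt{q'k}$-Lipschitz in Hilbert–Schmidt norm. A $\Lambda$-Lipschitz function on the unitary group falls below its mean by $\tau$ with probability at most $\exp(-cq\tau^2/\Lambda^2)$ [19]. The stated error is therefore exceeded with probability at most $q^{-C'k}$, where $C'$ can be made as large as desired by increasing $C$.

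Rounding the entries toward zero on a grid of spacing $1/q$ changes all the trace norms by $O(k/q)$. There are at most $q^{O(k)}$ choices of positions and rounded entries. A union bound over these choices and over $k\ge1$ proves the lemma. ∎

*Proof of Theorem 2.* With one ancilla qubit, $B$ can embed $\mathcal K$ in $\mathbb C^2\otimes\mathbb C^2$. It measures $(s,t)$ there, and measures the two registers in the bases $U_s$ and $W_t$. This is a single projective measurement. Let $A$ use its classical basis.

Given the value of $A$, the outcome is random only in the maximally mixed register and in one bit with distribution $(u_0^2,u_1^2)$. Thus $\Delta_2\le h(u_0^2)\le\varepsilon$.

For the lower bound, fix $U$ satisfying Lemma 3 with dimensions $(q,r)$, and $W$ satisfying it with dimensions $(r,1)$. We also require all entries of both unitaries to be $O(\sqrt{\log r/r})$. This holds with probability tending to one, since an entry of a Haar unitary in dimension $j$ has squared modulus above $\tau$ with probability $(1-\tau)^{j-1}$. Implied constants may now depend on $u$, but not on $r$ or on the measurement.

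*Step 1: short lists.* Any measurement on $A$ is a post-processing of its classical basis, so we may use that basis. Let $\{e_y\}$ be any basis of $B$. It has $3n$ elements. Let $\Delta$ be the resulting excess of observational entropy over $S^{\rm VN}$.

Given a key, every outcome has probability at most $1/n$, so $H(y\mid\text{key})\ge\log n$. The chain rule then gives

$$
\Delta\ge H(x\mid y,\text{key}).
$$

Put $K=r^{1/10}$. For each outcome and key, list the messages whose conditional probability is at least $1/K$. Each list has at most $K$ elements. By Markov's inequality, the true message is missing with probability at most $\Delta/\log K$.

For a fixed $y$, let $P_s$ and $Q_t$ project onto the listed vectors $U_s|x\rangle$ and $W_t|x\rangle$, respectively. Each $P_s$ commutes with each $Q_t$. The bound on the entries gives

$$
\|P_0P_1\|,\ \|Q_0Q_1\|\le\theta:=CK\sqrt{\log r/r}=o(1).
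$$

Define the partial inner products $a_s=\psi_s^\dagger e_y$ and $b_t=\chi_t^\dagger e_y$, and put

$$
\delta_y^2=\sum_s\|(1-P_s)a_s\|^2+\sum_t\|(1-Q_t)b_t\|^2 .
$$

The probability that the message is missing is $\sum_y\delta_y^2/(4n)$. Therefore

$$
\frac1n\sum_y\delta_y^2\le\delta^2:=\frac{4\Delta}{\log K}. \tag{11}
$$

*Step 2: a sparse lift.* By (10),

$$
w:=(u\otimes u)^\dagger e_y=\sum_su_sa_s=\sum_tu_tb_t .
$$

Up to errors $O(\delta_y+\theta)$, we have $P_sw=u_sa_s$ and $Q_tw=u_tb_t$. To the same accuracy, $(P_0+P_1)w=(Q_0+Q_1)w=w$. Define

$$
f_{st}=\frac{P_sQ_tw}{u_su_t},\qquad \tilde e_y=\sum_{s,t}|st\rangle\otimes f_{st}\in\mathbb C^4\otimes\mathbb C^n .
$$

Then

$$
\psi_s^\dagger\tilde e_y=P_s(Q_0+Q_1)w/u_s=a_s+O(\delta_y+\theta),
$$

and likewise $\chi_t^\dagger\tilde e_y=b_t+O(\delta_y+\theta)$. Let $\Pi$ project onto $\mathcal K\otimes\mathbb C^n$. The four key projectors sum to at least the identity on $\mathcal K$, so

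$$
\|\Pi\tilde e_y-e_y\|=O(\delta_y+\theta).
$$

Set $Z=\sum_y\tilde e_y\tilde e_y^\dagger-1$. The sum has rank at most $3n$ in a space of dimension $4n$, so

$$
\|Z\|_1\ge n. \tag{12}
$$

Write $X\approx X'$ when $\|X-X'\|_1\le[O(\delta)+o(1)]n$. Since $\sum_ye_ye_y^\dagger=\Pi$ and $\|\tilde e_y\|=O(1)$, equation (11) gives

$$
\Pi Z\Pi\approx0. \tag{13}
$$

Express the sixteen blocks of $Z$ as

$$
Z_{st,s't'}=(U_s\otimes W_t)\,X_{st,s't'}\,(U_{s'}\otimes W_{t'})^\dagger .
$$

Each $f_{st}$ has at most $K^2$ nonzero coordinates in the basis $U_s\otimes W_t$. The matrices $X$ therefore have $O(nK^4)$ nonzero entries in total.

Their entries are also $O(1)$. Indeed, a fixed coordinate of $f_{st}$ is either zero or $v^\dagger e_y/(u_su_t)$, where the unit vector $v$ does not depend on $y$. Its squared modulus sums over $y$ to $O(1)$, and Cauchy–Schwarz bounds each entry.

Lemma 3 thus applies after a constant rescaling. In both applications below, its total error is $O(nK^4\sqrt{\log r/r})=o(n)$.

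*Step 3: every block is small.* By (13), $\chi_t^\dagger Z\chi_{t'}\approx0$. Removing the outer factors $W_t$ and $W_{t'}^\dagger$ gives

$$
\sum_{s,s'}u_su_{s'}\,U_sX_{st,s't'}U_{s'}^\dagger\approx0 .
$$

Lemma 3 for $U$ implies, with $\bar s=1-s$, that

$$
X_{st,\bar st'}\approx0,\qquad u_s^2X_{st,st'}\approx-u_{\bar s}^2\,\mathcal TX_{\bar st,\bar st'}. \tag{14}
$$

Next use $\psi_s^\dagger Z\chi_{t'}\approx0$. Dropping the terms with $s'\neq s$ by (14), and removing the outer unitaries, leaves

$$
\sum_tu_t\,(1\otimes W_t)X_{st,st'}\approx0 .
$$

Let $X^{(x)}=\langle x|X|x\rangle$ denote the $r\times r$ diagonal blocks with respect to $\mathbb C^q$. Passing to diagonal blocks does not increase the trace norm. Apply Lemma 3 for $W$ to each block, with

$$
X_{00}=u_0X^{(x)}_{s0,st'},\qquad X_{10}=u_1X^{(x)}_{s1,st'},\qquad X_{01}=X_{11}=0 .
$$

Its error is linear in the number of nonzero entries, so summing over $x$ gives

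$$
\|\mathcal TX_{st,st'}\|_1\le\sum_x\|X^{(x)}_{st,st'}\|_1\le[O(\delta)+o(1)]n .
$$

Together with (14), this shows that every block is $\approx0$, and hence $Z\approx0$. Comparison with (12) forces $\delta\ge c>0$ for large $r$. By (11), $\Delta\ge c'\log r$, uniformly over all bases. ∎

## VI. Extension to many copies

A pure ancilla can be obtained by compressing many copies of a marginal that is not maximally mixed.

**Theorem 3.** *If no single-party marginal of $\rho$ is maximally mixed, then*

$$
0\le\Delta_1(\rho^{\otimes N})-\Delta_{\rm POVM}(\rho^{\otimes N})=O(\log N),
$$

*with an implied constant depending on $\rho$.*

The proof uses Theorem 1 with a large ancilla. The ancilla simulation of [10] could also supply that step.

*Proof.* We use the continuity bound of [20]. If $\frac12\|\rho-\sigma\|_1\le\epsilon$ in dimension $D$, then every POVM satisfies

$$
|S_M(\rho)-S_M(\sigma)|\le\epsilon\log D+(1+\epsilon)\log(1+\epsilon)-\epsilon\log\epsilon. \tag{15}
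$$

Each marginal has entropy strictly below $\log d_k$. For large $N$, it therefore has a typical subspace $\mathcal V_k$ [21] of dimension at most $d_k^N/N$ and weight at least $1-e^{-cN}$.

Let $\rho'$ be the normalized projection of $\rho^{\otimes N}$ onto $\bigotimes_k\mathcal V_k$, regarded as a state on that smaller space. The two states are exponentially close. By (15), interchanging them changes any observational entropy on the full space by $O(1)$.

Compressing a local POVM to the $\mathcal V_k$ preserves its probabilities on $\rho'$ and does not increase its volumes. Hence

$$
S_{\rm POVM}(\rho')\le S_{\rm POVM}(\rho^{\otimes N})+O(1).
$$

The space $\mathcal V_k\otimes\mathbb C^N$ embeds in the original space of party $k$, with $\mathcal V_k\otimes|0\rangle$ identified with $\mathcal V_k$. Completing bases gives

$$
S_1(\rho^{\otimes N})\le S_N(\rho')+O(1).
$$

Finally, apply (2) to $\rho'$ with $\ell=N$. Since $1-\kappa_N^{\,m}\le m/N$ and $J_{\rm POVM}(\rho')\le N\log D$, it gives

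$$
S_N(\rho')\le S_{\rm POVM}(\rho')+O(\log N).
$$

The three inequalities prove the theorem. ∎

Both correlation entropies are subadditive, so their **regularizations** $\Delta^\infty_\bullet=\lim_N\Delta_\bullet(\rho^{\otimes N})/N$ exist. Under the hypothesis of Theorem 3 they coincide.

The states of Sec. V meet that hypothesis. The marginal on $A$ has eigenvalues $1/(4q)$ and $1/(4r)$, while the marginal on $\mathcal K$ has eigenvalues $\frac12,\frac14,\frac14$. We obtain the following.

**Corollary.** *For every $\varepsilon>0$ there are $c>0$ and separable states of arbitrarily large dimension $D$ whose relative entropy of quantumness is at least $c\log D$, while its regularization is at most $\varepsilon$.*

## VII. Conclusion

Local POVMs increase the extracted information by at most a factor $9\pi^2/64$ per party, up to lower-order terms, and this factor cannot be improved. They can nevertheless reduce an extensive correlation entropy to almost zero. A large single-copy value of the projective measure may therefore reflect only the absence of one pure qubit. On many copies, the two measures quantify the same correlations whenever every party has some local purity.

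We have not determined whether the regularizations agree when a marginal is exactly maximally mixed. In that case, Theorem 1 still bounds the regularized loss of information by the same constant factor. The best constant $c$ in Theorem 2 also remains open.
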